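\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\title{Lepton mixing from a single $D$-flat direction\\ of $SU(3)$ family symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An $SU(3)_f$ family symmetry can explain large lepton mixing if its flavon
vacuum expectation values are misaligned at definite angles. We show that the
gauge $D$-terms alone can fix these angles. With four chiral triplet flavons and
a gauged $U(1)^3$, their squared cosines are rational functions of the charges.
We construct a Pati-Salam model of this kind. Its supersymmetric flavon vacuum is
unique, and its flavour changing $D$-terms cancel at leading order for arbitrary
soft masses. The lepton mass matrices contain six real parameters. Fixing them by
the charged lepton masses, the two neutrino mass splittings and $\theta_{12}$, we
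find for couplings of equal sign $\sin^2\theta_{13}=0.0226\pm0.0006$,
$\sin^2\theta_{23}=0.525\pm0.003$ and $\delta=\pi$, in agreement with current
global fits. The neutrino spectrum is normally ordered, with $m_1=5.3$ meV and
$m_{\beta\beta}=7.7$ meV. Quark masses and mixing are accommodated but not
predicted.
\end{abstract}

\section{Introduction}

The lepton mixing angles are now known well enough to test a theory of fermion
masses at the percent level \cite{JUNO,NuFIT,Bari,Valencia}. If the theory is
also to unify quarks and leptons, a natural candidate for its family symmetry is
$SU(3)_f$, with all matter in triplets \cite{KR}. The mixing then reflects the
relative orientation of the vacuum expectation values (vevs) of the flavons that
break $SU(3)_f$. The main problem is to fix this orientation without tuning
couplings.

De Medeiros Varzielas and Ross \cite{VR} gave such a construction for
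bi-tri-maximal mixing \cite{HPS}. They used eight triplet flavons, an adjoint and
seven driving fields, and completed the alignment by minimising the soft masses
in a particular region of parameter space. Two difficulties remain. First, the
reactor angle comes only from the charged leptons and is too small.\footnote{The
formula of \cite{VR} gives $\sin^2\theta_{13}\simeq m_e/2m_\mu=0.0024$. The value
$0.024$ printed there does not follow from it.} Second, the soft masses induce
$SU(3)_f$ $D$-terms, which split the sfermion families \cite{KMY}. The known
remedies restrict the soft masses, the mediation mechanism or the family group
\cite{Dfix}.

Later work has mostly given up the continuous symmetry. The universal texture
zero model \cite{UTZ} and the $SO(10)$ models of \cite{SO10} obtain a realistic
$\theta_{13}$ with $\Delta(27)$ or $S_4$. The Littlest Seesaw \cite{LS} is very
economical, but it gives $\sin^2\theta_{12}=0.318$, now $2.6\sigma$ above the
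fit of \cite{NuFIT}. Some of its modular variants fit well \cite{Modular}, but
they describe only the leptons. De Anda and King \cite{6d} keep
$SU(3)_f\otimes SO(10)$. They align the flavons by boundary conditions in six
dimensions and use twenty parameters for the fermion mass matrices.

In this paper we stay in four dimensions, keep $SU(3)_f$, and remove both
difficulties by one change. In \cite{KR,VR} each flavon comes with a conjugate
field whose vev cancels its $D$-term. If these fields are omitted, the flavons
must cancel each other's $D$-terms, and they can do so only at large relative
angles. For four flavons the angles are determined by the lengths of the vevs.
A gauged $U(1)^3$ fixes the ratios of the lengths. The same $U(1)^3$ absorbs the
differences between the soft masses, so that at leading order no $SU(3)_f$
$D$-term is induced.

Several ingredients are known. The correspondence between $D$-flat directions
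and holomorphic invariants is standard \cite{Flat,KN}. Abelian $D$-terms were
used to fix ratios of singlet vevs in \cite{ILR}. Four antitriplets with
vanishing $SU(3)$ $D$-term form what mathematicians call a tight frame
\cite{Waldron}. Mass matrices built from three common rank one terms appear in
\cite{BN,SO10,6d}. To our knowledge the determination of the lepton mixing angles
by $D$-flatness, the accompanying cancellation of the $D$-terms, and the
resulting sum rules are new. The mechanism differs from the ``$D$-term
alignment'' of discrete models, which relies on quartic terms generated by
supersymmetry breaking.

Section \ref{sec:model} gives the fields and the vacuum, with the derivations
left to the Appendix. Section \ref{sec:masses} constructs the mass matrices.
Section \ref{sec:pheno} derives two sum rules and compares them with the data,
and Section \ref{sec:end} contains the conclusions.

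\section{An $SU(3)_f$ model with chiral flavons\label{sec:model}}

\subsection{Symmetries}

The theory is supersymmetric, with gauge group
$G_{PS}\otimes SU(3)_f\otimes U(1)^3$, where
$G_{PS}=SU(4)\otimes SU(2)_L\otimes SU(2)_R$. There are no Fayet-Iliopoulos
terms. We impose an $R$ symmetry, and also CP, so that all couplings are real.
The fields are listed in Table \ref{tab:fields}. As in \cite{VR}, $\psi$ and
$\psi^c$ fit into a $(\mathbf{16},\mathbf 3)$ of $SO(10)\otimes SU(3)_f$, and we
do not construct the sector that breaks $G_{PS}$. We assume that $\Sigma$ has
real vevs along $B-L$ and $T_{3R}$, and that $\theta,\bar\theta$ have vevs in the
right-handed neutrino direction.

\begin{table}[tbp]
\centering
\begin{tabular}{|c||c|c||c|c|}
\hline
Field & $SU(3)_f$ & $G_{PS}$ & $R$ & $U(1)^3$\\ \hline\hline
$\psi$ & $\mathbf 3$ & $(4,2,1)$ & 1 & $(0,0,0)$\\
$\psi^c$ & $\mathbf 3$ & $(\bar4,1,2)$ & 1 & $(0,0,0)$\\ \hline
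$H$ & $\mathbf 1$ & $(1,2,2)$ & 0 & $(0,0,0)$\\
$\Sigma$ & $\mathbf 1$ & $(15,1,1)\oplus(1,1,3)$ & 0 & $(0,0,0)$\\
$\theta,\ \bar\theta$ & $\mathbf 1$ & $(\bar4,1,2),\ (4,1,2)$ & 0 & $(0,0,0)$\\ \hline\hline
$\phi_1$ & $\bar{\mathbf 3}$ & 1 & 0 & $(0,0,2)$\\
$\phi_2$ & $\bar{\mathbf 3}$ & 1 & 0 & $(1,1,-1)$\\
$\phi_3$ & $\bar{\mathbf 3}$ & 1 & 0 & $(-1,1,0)$\\
$\chi$ & $\mathbf 3$ & 1 & 0 & $(0,-1,-1)$\\ \hline
$\sigma_{1,2,3}$ & $\mathbf 1$ & 1 & 0 & $-2\times$ charge of $\phi_{1,2,3}$\\
$X_{1,2}$ & $\mathbf 1$ & 1 & 2 & $(0,0,0)$\\
$Z_{1,2}$ & $\mathbf 1$ & 1 & 2 & $(0,2,2)$\\ \hline\hline
$D_{1,2,3},\ \bar D_{1,2,3}$ & $\mathbf 1$ & $(6,1,1)$ & 1 & $\pm(0,1,1)$\\
$\eta,\ \eta'$ & $\mathbf 1$ & 1 & 0 & $(0,0,0)$\\ \hline
\end{tabular}
\caption{Fields and charges. The fields in the last block are odd under a
$\mathbb Z_2$ and are needed only for quark mixing.}
\label{tab:fields}
\end{table}

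We write the $\phi_a$ as columns and $\chi$ as a row. The $SU(3)_f$ invariants
made from them are generated by $B=\det(\phi_1,\phi_2,\phi_3)$ and
$C_a=\chi\phi_a$. The only relation among the charge vectors of
$(\phi_1,\phi_2,\phi_3,\chi)$ has coefficients
\begin{equation}
q=(q_1,q_2,q_3,q_\chi)=(3,2,2,4). \label{q}
\end{equation}
The four flavons therefore have a single flat direction, labelled by
\begin{equation}
I=B\,C_1^2C_2C_3 .
\end{equation}
This is all that matters about the choice of charges.

Fields charged under $G_{PS}$ are neutral or vectorlike under $U(1)^3$, so they
produce no mixed anomalies. The remaining gauge anomalies can be cancelled by
$G_{PS}$ singlets. It is enough to add a conjugate of each of
$\phi_a,\chi,\sigma_a,Z_i$, together with sixteen neutral antitriplets. We take
these spectators to be odd under a parity of their own and to have no vevs. They
then play no part in what follows.

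\subsection{Spontaneous symmetry breaking\label{sec:ssb}}

Call a set of triplet and antitriplet vevs \emph{irreducible} if family space
cannot be split into two orthogonal subspaces with each vev lying in one of them.
The Appendix establishes three results. The first is general.

\medskip\noindent
\textbf{(A)} \emph{For $N$ irreducible vevs of given lengths, the solutions of
the $SU(3)_f$ $D$-term equations depend on $4(N-4)$ real parameters, apart from
$SU(3)_f$ rotations and the phase of each vev. Thus at least four flavons are
needed, and the alignment is fixed only for four. Up to conjugation these are
four antitriplets, or three antitriplets and a triplet. In both cases the angles
between the antitriplets obey}
\begin{equation}
\cos^2\alpha_{ab}=\Big(1-\frac{c}{|\phi_a|^2}\Big)\Big(1-\frac{c}{|\phi_b|^2}\Big),
\qquad 3c=\sum_a|\phi_a|^2-|\chi|^2, \label{angles}
\end{equation}
\emph{where $\chi$ is omitted in the first case.}
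\medskip

Suppose that $U(1)^3$ leaves the single flat direction
$B^{k_0}C_1^{k_1}C_2^{k_2}C_3^{k_3}$. Its $D$-terms make the squared lengths
proportional to the powers of the fields in this monomial, and
eq(\ref{angles}) becomes
\begin{equation}
\cos^2\alpha_{ab}=\frac{k_ak_b}{(k_0+k_a)(k_0+k_b)} .
\end{equation}
Irreducibility requires every exponent to be positive. With four antitriplets it
requires all four determinants to appear, giving degree at least twelve. Up to
relabelling there are therefore just two possibilities of degree below twelve:
$BC_1C_2C_3$, of degree nine, and our $I$, of degree eleven.

The superpotential has only to fix the overall scale and the singlets
$\sigma_a$. The lowest invariants are $I$ and $J=\sigma_1\sigma_2\sigma_3B^2$.
After a redefinition of $X_{1,2}$ the leading terms are
\begin{equation}
P_A=X_1\Big(\frac{I}{M^9}-\mu_1^2\Big)+X_2\Big(\frac{J}{M^7}-\mu_2^2\Big)
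+\sum_{i,a}\frac{\kappa_{ia}}{M^3}Z_i\,\sigma_aC_a^2 . \label{PA}
\end{equation}
Here and below $M$ is a messenger scale, which may differ from term to term. We
assume that $\mu_1$, $\mu_2$ and the three $2\times2$ minors of $\kappa$ are
non-zero. The kinetic terms are canonical.

\medskip\noindent
\textbf{(B)} \emph{The fields $\phi_a,\chi,\sigma_a,X_i,Z_i$ have exactly one
supersymmetric vacuum up to gauge transformations, and all of them are massive in
it. The angles are given by eq(\ref{angles}) with}
\begin{equation}
|\phi_a|^2=q_av^2+2|\sigma_a|^2,\qquad |\chi|^2=4v^2 , \label{norms}
\end{equation}
\emph{for some $v$. In a suitable gauge the three matrices
$\sigma_a\phi_a\phi_a^T$ are real up to a common phase.}
\medskip

We take $\mu_2$ small, so that $\epsilon=\sum_a|\sigma_a|^2/v^2\ll1$. Up to
$O(\epsilon)$ the squared cosines are then
$(\cos^2\alpha_{12},\cos^2\alpha_{13},\cos^2\alpha_{23})=(\frac13,\frac13,\frac14)$,
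whatever the couplings. In an orthonormal basis $(n,u,w)$ the unit vectors along
the vevs are
\begin{equation}
\hat\phi_1=\frac13\begin{pmatrix}\sqrt5\\2\\0\end{pmatrix},\quad
\hat\phi_2=\frac12\begin{pmatrix}0\\\sqrt3\\1\end{pmatrix},\quad
\hat\phi_3=\frac12\begin{pmatrix}0\\\sqrt3\\-1\end{pmatrix},\quad
\hat\chi^\dagger=\frac1{\sqrt6}\begin{pmatrix}1\\\sqrt5\\0\end{pmatrix}.
\label{vevs}
\end{equation}
One checks directly that
$3\hat\phi_1\hat\phi_1^T+2\hat\phi_2\hat\phi_2^T+2\hat\phi_3\hat\phi_3^T
-4\hat\chi^\dagger\hat\chi$ is the unit matrix.

\medskip\noindent
\textbf{(C)} \emph{Add arbitrary soft masses, and an arbitrary soft term for each
monomial in $P_A$, all set by a scale $m$ far below the supersymmetric masses.
At tree level and to order $m^2$, the $D$-term contribution to the squark and
slepton mass matrices is $O(\epsilon\,m^2)$.}
\medskip

With conjugate pairs and no Abelian gauge factors, this contribution is of the
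order of the differences between the flavon soft masses squared \cite{KMY,VR}.
Result (C) needs no degeneracy among them.

\section{The fermion mass sector\label{sec:masses}}

\subsection{The effective superpotential}

The leading Dirac and Majorana terms are
\begin{equation}
P_Y=\sum_a\frac{\sigma_a}{M^3}(\phi_a\psi)(\phi_a\psi^c)H
\Big(h_a+h_a'\frac{\Sigma}{M}+\dots\Big)
+\sum_a\frac{\lambda_a\sigma_a}{M^4}(\phi_a\psi^c\,\bar\theta)^2 . \label{PY}
\end{equation}
The gauge symmetry removes the mixed terms. Consider an operator bilinear in
$\psi,\psi^c$ that contains $d_a$ factors of $\phi_a$, $d_\chi$ of $\chi$ and
$s_a$ of $\sigma_a$. Neutrality under $U(1)^3$ requires
$(d_a-2s_a,\,d_\chi)=kq$ for an integer $k\ge0$.

For $k=0$ there is no $\chi$ and every $d_a$ is even. The family structure must
be $(\phi_a\psi)(\phi_b\psi^c)B^l$, and likewise for the Majorana terms. One
flavon is different from both $\phi_a$ and $\phi_b$, so $l$ is even, and hence
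$a=b$. For $k\geq1$, triality requires at least one $\sigma_a$, and the operator
contains at least eleven more flavons than those of eq(\ref{PY}). We neglect such
terms.

\subsection{The messenger sector\label{sec:mess}}

The top Yukawa coupling is large, and generating it through mixing with heavy
matter would distort the kinetic terms of $\psi$ or $\psi^c$. We therefore use
Higgs messengers, as proposed in \cite{Higgsmed}. Take vectorlike pairs of
bidoublets $\Xi^{ij}$, $\Xi_a^i$ and $H_a$, the last two with $-1$ and $-2$ times
the charge of $\phi_a$. Omitting couplings,
\begin{align}
P_{H}={}&\psi_i\psi^c_j\Xi^{ij}+M_\Xi\,\Xi\bar\Xi
+\sum_a\big(M_a\Xi_a\bar\Xi_a+M'_aH_a\bar H_a\big)\notag\\
&+\sum_a\big(\bar\Xi_{ij}\phi_a^i\Xi_a^j+\bar\Xi_{aj}\phi_a^jH_a+\sigma_a\bar H_aH\big).
\end{align}
The component of the light Higgs in $\Xi^{ij}$ is proportional to
$\sum_a\sigma_a\phi_a^i\phi_a^j/(M_\Xi M_aM_a')$. This holds exactly, even if the
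mixing is large. The messengers do not couple to $\chi$ and leave the matter
kinetic terms canonical at tree level. Messenger masses that depend on $\Sigma$,
together with $(15,2,2)$ messengers, distinguish the four Dirac sectors. The
Majorana terms arise in the same way from $(10,1,3)$ messengers.

The high degree of $I$ and $J$ need not make any flavon light. Each can be
assembled in renormalisable steps $\bar Y(MY-Y_1Y_2)$, which induce a heavy field
$Y=Y_1Y_2/M$ from two others. If $M$ is chosen at each step to give
$\langle Y\rangle\sim\sigma$, the lightest masses are of order $\sigma^2/v$. Any
induced vev of this size enters the $D$-terms at $O(\epsilon)$, as $\sigma_a$
does.

\subsection{Dirac and Majorana masses}

Let $\Phi=(\hat\phi_1,\hat\phi_2,\hat\phi_3)$. By (B) and eq(\ref{PY}), up to
overall phases,
\begin{equation}
Y_f=\Phi\,{\rm diag}(y^f_a)\,\Phi^T\quad(f=u,d,e,\nu),\qquad
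M_R=\Phi\,{\rm diag}(M^R_a)\,\Phi^T,
\end{equation}
with real $y_a^f$ and $M^R_a$. We take $|y_1^f|\ll|y_2^f|\ll|y_3^f|$ as an input.
Since $\Phi$ is invertible, the see-saw preserves this form, as noted in
\cite{SO10}:
\begin{equation}
m_\nu=v_u^2\,Y_\nu M_R^{-1}Y_\nu^T=\Phi\,{\rm diag}(x_a)\,\Phi^T,\qquad
x_a=\frac{(y^\nu_av_u)^2}{M^R_a}.
\end{equation}
In the basis $(n,u,w)$,
\begin{equation}
m_\nu=\begin{pmatrix}
\frac59x_1&\frac{2\sqrt5}9x_1&0\\[3pt]
\frac{2\sqrt5}9x_1&\frac49x_1+\frac34(x_2+x_3)&\frac{\sqrt3}4(x_2-x_3)\\[3pt]
0&\frac{\sqrt3}4(x_2-x_3)&\frac14(x_2+x_3)
\end{pmatrix}, \label{mnu}
\end{equation}
and $Y_e$ is the same matrix with $x_a$ replaced by $y^e_a$. The eigenvalues
$\lambda$ and eigenvectors follow from
\begin{gather}
\lambda^3-(x_1+x_2+x_3)\lambda^2+\big[\tfrac23x_1(x_2+x_3)+\tfrac34x_2x_3\big]\lambda
-\tfrac5{12}x_1x_2x_3=0,\label{cubic}\\
\Big(\frac{m_{nu}}{\lambda-m_{nn}},\ 1,\ \frac{m_{uw}}{\lambda-m_{ww}}\Big).
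\label{evec}
\end{gather}
All the hierarchical matrices are nearly diagonal in one basis, so the mixing
between them is small. The $x_a$ are comparable when the Majorana hierarchy
compensates the Dirac one, and the lepton mixing then reflects the large angles
$\alpha_{ab}$. In contrast to \cite{VR}, the third right-handed neutrino does not
decouple. For $y_3^\nu v_u\sim100$ GeV the fit below gives
$M^R_3\sim10^{15}$ GeV.

\subsection{Quark mixing}

So far the quark mixing is real and too small. We complete it by a Nelson-Barr
sector \cite{NB},
\begin{equation}
P_Q=\sum_{k,a}\frac{c_{ka}\eta+c'_{ka}\eta'}{M^5}\,\sigma_aC_a\,
(\phi_a\psi^c)\,\theta D_k+M_D\sum_kD_k\bar D_k ,
\end{equation}
where $\langle\eta'\rangle/\langle\eta\rangle$ is assumed complex, and both vevs
are far below the cut-off. Renormalisable couplings of $\eta,\eta'$ to $X_i$ only
shift $\mu_i^2$, and (B) holds for complex $\mu_i^2$.

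A $(6,1,1)$ contains no leptons, and $\psi^c\theta$ projects on $d^c$, so only the
down quarks are affected. In an $SO(10)$ embedding the $(1,2,2)$ partners of the
sextets must be absent or much heavier. The mass term for the triplet in $D_k$ is
$M_D\,[(Vd^c)_k+d^c_{\bar D_k}]$. Here $V$ is an arbitrary complex $3\times3$
matrix, because the $\phi_a$ form a basis and $c,c'$ are free. Eliminating the
heavy states gives $d^c$ the kinetic matrix $1+V^\dagger V$. The physical down
Yukawa matrix therefore satisfies
\begin{equation}
\mathcal H_d\equiv Y^{\rm phys}_dY_d^{{\rm phys}\,\dagger}
=Y_d\,(1+V^\dagger V)^{-1}Y_d^\dagger .
\end{equation}
Fix $y^u_a$ by the up quark masses. The down quark masses and the CKM matrix then
specify $\mathcal H_d$. It is reproduced by
$V^\dagger V=Y_d^\dagger\mathcal H_d^{-1}Y_d-1$, which is a non-negative matrix
once the $|y_a^d|$ are large enough that $Y_dY_d^\dagger\ge\mathcal H_d$. The
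quark data can thus be fitted exactly without changing the lepton sector.

\section{Phenomenological implications\label{sec:pheno}}

Let $m_i$ be the signed eigenvalues of $m_\nu$, with eigenvectors $\nu_i$, and
define
\begin{equation}
p_i=(n\cdot\nu_i)^2,\qquad A_k=\sum_ip_im_i^k .
\end{equation}
By eq(\ref{evec}) applied to $Y_e$, the electron direction differs from $n$ by an
angle of about $m_e/(\sqrt5\,m_\mu)=0.002$. Up to this small correction
$p_i=|U_{ei}|^2$, $|A_1|=m_{\beta\beta}$ and $A_2=m_\beta^2$.

The first column of eq(\ref{mnu}) gives $m_\nu n=A_1(n+2u/\sqrt5)$. Taking the
norm gives the first sum rule,
\begin{equation}
A_2=\tfrac95A_1^2 . \label{I}
\end{equation}
The trace of eq(\ref{mnu}) is $\frac95m_{nn}+4m_{ww}$. Since $w$ is orthogonal to
both $n$ and $m_\nu n$, its components in the mass basis obey
$w_i^2\propto W_i\equiv(m_j-m_k)^2/p_i$, with $i,j,k$ distinct. This gives the
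second sum rule,
\begin{equation}
m_1+m_2+m_3=\tfrac95A_1+4\,\frac{\sum_iW_im_i}{\sum_iW_i}. \label{II}
\end{equation}
Conversely, suppose that a real symmetric matrix obeys both rules. Define $u$ by
$m_\nu n=A_1(n+2u/\sqrt5)$ and set $w=\pm n\times u$. The matrix then has the
form (\ref{mnu}), and the two signs of $w$ correspond to $x_2\leftrightarrow x_3$.

The sum rules fix the type of spectrum. We use only the bounds
$0.65<p_1<0.71$, $0.27<p_2<0.33$, $0.019<p_3<0.026$,
$\Delta m^2_{21}<80\ {\rm meV}^2$ and $|\Delta m^2_{31}|>(49\ {\rm meV})^2$, which
cover the $3\sigma$ ranges. Choose the overall sign so that $A_1>0$.
Eq(\ref{I}) requires $A_1^2/A_2=5/9$, and four cases can be excluded.
\begin{enumerate}
\item If $m_1\le0$, the Cauchy-Schwarz inequality gives
$A_1^2/A_2\le p_2+p_3<0.35$.
\item If $m_1>0>m_2$, then $A_1\le(p_1-p_2)m_1+p_3|m_3|$ and
$A_2\ge(p_1+p_2)m_1^2+p_3m_3^2$. Hence
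$A_1^2/A_2\le(p_1-p_2)^2/(p_1+p_2)+p_3<0.23$.
\item For inverted ordering with $m_1,m_2>0$, we have $A_1>(1-2p_3)m_1$ and
$A_2<m_2^2<1.04\,m_1^2$. Hence $A_1^2/A_2>0.8$.
\item For normal ordering with $m_1,m_2>0>m_3$, we have
$\frac45A_1^2=\sum_ip_i(m_i-A_1)^2\ge p_3(|m_3|+A_1)^2$. This gives
$A_1>0.18|m_3|$, so $p_1m_1+p_2m_2>9.7$ meV. That requires $m_1>8$ meV, and so
$m_2-m_1<4$ meV. Then $(m_2-m_1)^2p_2/p_3<m_2|m_3|$, which implies
$W_2m_2>W_3|m_3|$. The right side of eq(\ref{II}) therefore exceeds
$\frac95A_1=(\frac95A_2)^{1/2}>m_1$, while the left side is less than $m_1$.
\end{enumerate}
The ordering is thus normal, and all three eigenvalues have the same sign. At
fixed splittings $A_1$ increases with $m_1$, while
$A_2-A_1^2=\sum_{i<j}p_ip_j(m_i-m_j)^2$ decreases. Eq(\ref{I}) therefore
determines $m_1$ uniquely, and eq(\ref{II}) becomes a relation among measured
quantities.

We take $\sin^2\theta_{12}=0.3039$, $\Delta m^2_{21}=74.51\ {\rm meV}^2$ and
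$\Delta m^2_{31}=2514\ {\rm meV}^2$ from \cite{NuFIT}. Setting
$p_2=(1-p_3)\sin^2\theta_{12}$ for the moment, we find, in meV,
\begin{center}
\begin{tabular}{|c||c|c|c||c|c|}
\hline
$p_3$&$m_1$&$m_2$&$m_3$&left side of (\ref{II})&right side of (\ref{II})\\ \hline
0.0228&5.227&10.091&50.412&65.73&65.96\\
0.0234&5.287&10.122&50.418&65.83&65.69\\ \hline
\end{tabular}
\end{center}
The second rule is satisfied at $p_3=0.0232$. The projection of $\nu_3$ on the
$(u,w)$ plane then lies $18.5^\circ$ from $u$, while $\hat\phi_3$ lies at
$-30^\circ$. Before charged lepton corrections $\theta_{23}$ is therefore
$48.5^\circ$ for $x_2>x_3$. The other branch gives $11.5^\circ$ and is excluded.

The charged lepton corrections contain no further continuous parameter. Take
$m_\mu/m_\tau=0.059$, $m_e/m_\mu=0.0048$ and all $y_a^e$ of one sign. A solution
for all six inputs is
\begin{equation}
y^e_a\propto(5.103\times10^{-4},\,0.08032,\,0.97846),\qquad
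x_a=(13.937,\,40.420,\,11.433)\ {\rm meV}.
\end{equation}
Eqs(\ref{cubic}) and (\ref{evec}) give $m_i=(5.265,\,10.111,\,50.415)$ meV and
\begin{align*}
e&=(1.0000,-0.0011,-0.0017), & \nu_1&=(0.8252,-0.2953,0.4814),\\
\mu&=(0.0020,0.4675,0.8840), & \nu_2&=(0.5439,0.1860,-0.8183),\\
\tau&=(0.0002,0.8840,-0.4675), & \nu_3&=(0.1521,0.9371,0.3141).
\end{align*}
Their scalar products form the PMNS matrix,
\begin{equation}
U=\begin{pmatrix}0.8248&0.5451&0.1505\\0.2892&-0.6353&0.7161\\
-0.4859&0.5471&0.6816\end{pmatrix}.
\end{equation}
It is real, and $|U_{\mu1}|=s_{12}c_{23}-c_{12}s_{23}s_{13}$, so $\delta=\pi$.

Table \ref{tab:fit} compares the predictions with the December 2026 global fits.
All three lie in the $1\sigma$ ranges quoted from \cite{NuFIT}, and within
$2\sigma$ of the other two fits. The second variant of \cite{NuFIT}, with more
atmospheric data, has $\sin^2\theta_{23}=0.480^{+0.025}_{-0.015}$. Our value is
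outside that $1\sigma$ range but well inside the $3\sigma$ range. The errors on
the predictions are propagated from the inputs. Raising $\Delta m^2_{21}$,
$\Delta m^2_{31}$ and $\sin^2\theta_{12}$ by $1\sigma$ shifts
$\sin^2\theta_{13}$ by $+0.0005$, $-0.0003$ and $+0.0002$ respectively.

\begin{table}[tbp]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l||c|c|c|}
\hline
&$\sin^2\theta_{13}$&$\sin^2\theta_{23}$&$\delta$\\ \hline\hline
This model&$0.0226\pm0.0006$&$0.525\pm0.003$&$180^\circ$\\ \hline
NuFIT 7.0, ATM-IC23 \cite{NuFIT}&$0.02240^{+0.00052}_{-0.00057}$&$0.480^{+0.076}_{-0.015}$&$(207^{+24}_{-38})^\circ$\\
Capozzi et al.\ \cite{Bari}&$0.02218^{+0.00055}_{-0.00056}$&$0.491^{+0.047}_{-0.021}$&$(213^{+28}_{-24})^\circ$\\
Beccaria et al.\ \cite{Valencia}&$0.02212^{+0.00054}_{-0.00055}$&$0.546^{+0.017}_{-0.024}$&$(194^{+22}_{-20})^\circ$\\ \hline
\end{tabular}
\caption{Tree level predictions and global fits for normal ordering.}
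\label{tab:fit}
\end{table}

The absolute mass scale is also predicted:
\begin{equation}
m_{\beta\beta}=7.7\ {\rm meV},\qquad m_\beta=10.3\ {\rm meV},\qquad
\sum_im_i=65.8\ {\rm meV}.
\end{equation}
The sum is slightly above the $\Lambda$CDM bound of $64$ meV from DESI, and some
data combinations give bounds below even the minimum for normal ordering. With
evolving dark energy the bound relaxes to above $110$ meV \cite{Cosmo}.

The discrete choices behind these numbers should be counted. Reversing the sign
of $y^e_1$ gives $\sin^2\theta_{13}=0.0237$, which is also allowed. Reversing the
sign of $y_2^e/y_3^e$ gives $\sin^2\theta_{23}=0.59$, which is not. Counting the
assignments of flavons to families, there are four flat directions of degree
below twelve, and we chose $I$ because it fits. The direction of degree nine
gives eqs(\ref{I}) and (\ref{II}) with $\frac32$ in place of $\frac95$. At the
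measured $\theta_{13}$ the two sides of eq(\ref{II}) are then $68.8$ and $67.0$
meV, so it is disfavoured.

Finally we estimate the neglected terms. The factor $4$ in eq(\ref{II}) is
$1/\sin^2(\alpha_{23}/2)$. A change of $10^{-3}$ in $\alpha_{23}/2$ moves the
right side by $0.2$ meV, and so moves $\sin^2\theta_{13}$ by $3\times10^{-4}$.
The quoted precision thus needs $\epsilon$ and $v^2/M_{\rm Pl}^2$ below about
$10^{-3}$, as for $v\sim3\times10^{16}$ GeV with the other family breaking vevs
below $10^{15}$ GeV. We have not computed loop corrections. We expect them to be
at the level of a few times $10^{-3}$ for moderate $\tan\beta$ and weak family
gauge couplings. At large $\tan\beta$ the running would have to be included.

\section{Summary and conclusions\label{sec:end}}

The $D$-terms of a gauged $SU(3)_f$ can determine the alignment of the flavons
that break it. Four triplets are needed for this, and with a gauged $U(1)^3$
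their angles depend only on the charges, up to $O(\epsilon)$. Compared with
\cite{VR}, the construction halves the number of triplets with vevs and needs no
adjoint. The vacuum is unique and does not rely on the soft masses. The flavour
changing $D$-terms are suppressed by $\epsilon$ for any soft spectrum.

The flat direction of degree eleven gives a lepton sector with six real
parameters. It predicts the reactor and atmospheric angles, the CP phases, the
ordering and the lightest mass, in agreement with present oscillation data. A
measurement of leptonic CP violation, of inverted ordering or of $\theta_{23}$ in
the lower octant would exclude it.

The model does not explain the charged fermion hierarchies. It also fits the
quark sector with free parameters, so the Georgi-Jarlskog and
Gatto-Sartori-Tonin relations of \cite{VR} are no longer predictions. Recovering
them with the present alignment is an open problem.

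\section*{Appendix - Vacuum alignment}

\subsection*{The $SU(3)_f$ $D$-terms}

We first prove (A). Let $z_1,\dots,z_N$ be the columns $\phi_a$ and
$\chi_b^\dagger$. The $D$-term of a traceless Hermitian generator $T$ is
$\sum\pm z_r^\dagger Tz_r$. At fixed lengths the eight $D$-terms define a map from
the space of directions $(\mathbb{CP}^2)^N$ to $\mathbb R^8$.

The derivative of this map fails to be surjective only if the $D$-term of some
$T\neq0$ is stationary. This happens precisely when every $z_r$ is an eigenvector
of $T$. The eigenspaces of $T$ are orthogonal, so such a configuration is
reducible. Near an irreducible solution the solutions therefore form a manifold
of dimension $4N-8$. The same argument shows that no generator fixes all the
directions, so the $SU(3)_f$ orbits have dimension $8$. This leaves $4(N-4)$
parameters.

For $N=4$ the $D$-terms vanish when
\begin{equation}
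\sum_a\phi_a\phi_a^\dagger-\sum_b\chi_b^\dagger\chi_b=c\,\mathbf 1 , \label{Dflat}
\end{equation}
and the trace gives $c$. Up to conjugation there are three cases. Let $F$ be the
matrix whose columns are the $\phi_a$.

With two fields of each kind, a vector orthogonal to both $\phi_a$ gives $c\le0$,
and one orthogonal to both $\chi_b^\dagger$ gives $c\ge0$. So $c=0$, and all four
vevs lie in a plane. This is reducible.

With three antitriplets and one triplet, $FF^\dagger$ has eigenvalues
$(c,c,c+|\chi|^2)$. If $c=0$ all the vevs are parallel, so irreducibility requires
$c>0$. The Gram matrix $F^\dagger F$ has the same eigenvalues, and hence
\begin{equation}
\phi_a^\dagger\phi_b=c\,\delta_{ab}+\xi_a\xi_b^*,\qquad |\xi_a|^2=|\phi_a|^2-c .
\label{Gram}
\end{equation}
If $\xi_a=0$, then $\phi_a$ is orthogonal to the other three vevs. Irreducibility
therefore also requires $|\phi_a|^2>c$. Rephasing the $\phi_a$ makes the $\xi_a$
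positive. The Gram matrix then fixes $F$ up to a unitary rotation, and
eq(\ref{Dflat}) fixes $\chi$ up to a phase.

With four antitriplets, $F^\dagger F$ has eigenvalues $(c,c,c,0)$. Hence
$\phi_a^\dagger\phi_b=c\,\delta_{ab}-\xi_a\xi_b^*$ with
$|\xi_a|^2=c-|\phi_a|^2$, and again no $\xi_a$ may vanish. Along a flat direction
$|\xi_a|^2$ is proportional to the power of the determinant that omits $\phi_a$.

In each of the last two cases $|\phi_a^\dagger\phi_b|^2=|\xi_a|^2|\xi_b|^2$ for
$a\ne b$, which is eq(\ref{angles}).

\subsection*{The supersymmetric vacuum}

We now prove (B). The $F$-terms of $X_{1,2}$ fix non-zero values of $I$ and $J$,
so $B$, $C_a$ and $\sigma_a$ are all non-zero. Those of $Z_{1,2}$ give
\begin{equation}
\sigma_aC_a^2=r_a\,\rho , \label{FZ}
\end{equation}
where $r_a\neq0$ are the components of the real null vector of $\kappa$, and
$\rho$ is complex. We show that these equations define one orbit of the
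complexified gauge group $G^{\mathbb C}$. This group consists of
$SL(3,\mathbb C)$ and those complex rescalings of the four triplets which leave
$I$ unchanged.

If $I\ne0$, an $SL(3,\mathbb C)$ transformation puts the $\phi_a$ along the
coordinate axes. All components of $\chi$ are then non-zero. A diagonal
transformation and four unrestricted rescalings bring the configuration to
$F=\mathbf 1$, $\chi=(1,1,1)$. Any two configurations are thus related by
$SL(3,\mathbb C)$ and rescalings. If they have the same $I$, the transformation
lies in $G^{\mathbb C}$.

An element that fixes all four triplets has an $SL(3,\mathbb C)$ part with the
$\phi_a$ as eigenvectors. The eigenvalues are equal, because every $C_a\ne0$. The
stabiliser is therefore the centre $\mathbb Z_3$, combined with compensating
phases. It multiplies all the $\sigma_a$ by a common cube root of unity. For
given triplets, $J$ fixes $\rho^3$, and this $\mathbb Z_3$ permutes the three
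solutions. The $F$-flat set is thus a single orbit. It is closed, since it is
defined by polynomial equations.

The Kempf-Ness theorem \cite{KN,Flat} states that a closed orbit of
$G^{\mathbb C}$ contains points where all $D$-terms vanish, and that these points
form one orbit of the compact gauge group. This proves existence and uniqueness.

Write $P_A=\sum_kN_kf_k$, with $N_k=(X_1,X_2,Z_1,Z_2)$. The four gradients $df_k$
are independent. Indeed $f_3$ and $f_4$ are both stationary under a rescaling of
the $\sigma_a$ only if the rescaling is common to all three. Such a rescaling
changes $f_2$, and $f_1$ is a non-constant monomial independent of the
$\sigma_a$. The remaining $F$-terms therefore give $N_k=0$. Of the fifteen fields
in $\phi_a,\chi,\sigma_a$, eleven are absorbed by the vector multiplets and four
pair with the $N_k$, so none is massless.

The Abelian $D$-terms state that $(|\phi_a|^2-2|\sigma_a|^2,\,|\chi|^2)$ is
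orthogonal to the three rows of charges. It is therefore proportional to $q$,
which is eq(\ref{norms}), with $c=v^2+\frac23\sum_a|\sigma_a|^2$. By
eq(\ref{Gram}) the triplets can be made real by $SU(3)_f$ and four phase
rotations. Three of these rotations are gauge transformations, and the fourth can
be taken to be an overall phase. Eq(\ref{FZ}) then makes the $\sigma_a$ real up
to a common phase, as claimed.

Conversely, for any $v$ and any small non-zero real $\sigma_a$,
eqs(\ref{norms}) and (\ref{Gram}) define a $D$-flat point. It is $F$-flat for
suitable $\mu_i$ and $\kappa$, and so it is the vacuum for those parameters. Thus
$\epsilon$ can be made as small as we wish, with $\epsilon^{3/2}\propto|\mu_2|^2$.

\subsection*{Soft terms}

It remains to prove (C). Collect the fifteen fields in a vector $z$, and write
$\sigma^2=\epsilon v^2$. With the soft terms present, $N_k=O(m)$, while the shift
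of $z$ and the $D$-terms are $O(m^2)$. Define
\[
\mathcal F=(\partial P_A/\partial z)^*,\qquad \Delta=\sum_Ag_A^2D^AT^A ,
\]
where the sum runs over $SU(3)_f\otimes U(1)^3$. The $D$-term contribution to the
mass matrix of any scalar is $\Delta$ in its representation.

For a Hermitian generator $T$, vary all fields by $e^{sT}$ with $s$ real. The
holomorphic soft terms are invariant. Stationarity of the potential gives, to
order $m^2$, the identity \cite{KMY}
\begin{equation}
z^\dagger\{T,\Delta\}z=2\,\mathcal F^\dagger T\mathcal F-2\,z^\dagger\hat m^2Tz ,
\label{KMYid}
\end{equation}
where $\hat m^2$ is the soft mass matrix. Here $z$ can be set to its
supersymmetric value, for which $z^\dagger Tz=0$.

Consider first the soft masses. The three rows of charges and $(1,1,1,1)$ span
$\mathbb R^4$. On the four triplets we can therefore write $\hat m^2=m_0^2+Q$,
with $m_0^2$ a number and $Q$ a generator of $U(1)^3$. This is the step that uses
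the Abelian factors, and it gives
\begin{equation}
2\,z^\dagger\hat m^2Tz=z^\dagger\{T,Q\}z+O(m^2\sigma^2).
\end{equation}

Next consider $\mathcal F$. The field equation of $N_k$ is
$df_k(\mathcal F)=-a_k$, where $N_ka_k$ is the soft term. Each monomial of $a_k$
is $O(m)$ times the corresponding monomial of $f_k$. By the rescaling argument
above, these four equations have a solution
\[
\mathcal F_0=(\beta\phi_a,\ \beta\chi,\ \beta_a\sigma_a),\qquad\beta,\beta_a=O(m).
\]
The difference $\mathcal F_0-\mathcal F$ is annihilated by every $df_k$, so it is
tangent to the orbit. The vector $\mathcal F$ is orthogonal to the orbit, since
$\mathcal F^\dagger Tz=\sum_kN_k\,df_k(Tz)=0$. Thus $\mathcal F_0-\mathcal F$ is
the orthogonal projection of $\mathcal F_0$ on the orbit directions.

The overlaps with those directions are
$(Tz)^\dagger\mathcal F_0=\beta z^\dagger Tz+O(m\sigma^2)=O(m\sigma^2)$. Because
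the stabiliser of the triplets is finite, $|Tz|$ is bounded below by a constant
times $v\|T\|$. It follows that $|\mathcal F-\mathcal F_0|=O(m\sigma^2/v)$, and
\begin{equation}
\mathcal F^\dagger T\mathcal F=|\beta|^2z^\dagger Tz+O(m^2\sigma^2)=O(m^2\sigma^2).
\end{equation}

Eq(\ref{KMYid}) now reads $z^\dagger\{T,\Delta+Q\}z=O(m^2\sigma^2)$ for every $T$
of unit norm. Choosing $T$ along $\Delta+Q$ and using the same lower bound gives
\begin{equation}
\Delta=-Q+O(\epsilon\,m^2).
\end{equation}
The generator $Q$ vanishes on $\psi$ and $\psi^c$, which proves (C).

\end{document}
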